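\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[square,comma,sort&compress,numbers]{natbib}
\newcommand{\sumint}{\sum\hspace{-1.35em}\int}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Cut}{{\rm Cut}\,}

\begin{document}

\begin{center}
\Large\bf\boldmath
Right-Handed Neutrino Production beyond NLO:\\
Infrared Structure at All Orders and the ${\cal O}(g^3)$ Correction
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The thermal production rate of sterile neutrinos with a mass of the order of the temperature is known at next-to-leading order, ${\cal O}(g^2)$, in the Standard Model couplings. We extend the proof that soft and collinear divergences cancel to any number of loops. Every self-energy graph is finite on the neutrino mass shell once the static Matsubara modes of the Bose fields are given a mass, and these modes enter only through local operators. The proof uses a rotation of the temperature into the complex plane and a bound on the real-time integrand in terms of its values at finitely many Matsubara frequencies. We then obtain the complete ${\cal O}(g^3)$ and ${\cal O}(g^4\log g)$ corrections in closed form, for general mass and momentum and for both components of the spectral self-energy. It also follows that, without resummation, the three-loop rate has a linear infrared divergence.
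\end{abstract}

\tableofcontents

\section{Introduction}

Predictions for Leptogenesis depend on how fast right-handed neutrinos $N$ approach equilibrium with the Standard Model plasma. The appropriate method for calculating this rate is determined by the ratio of the neutrino mass $M$ to the temperature $T$. We write $g$ for a generic Standard Model coupling. For $M\lesssim gT$, multiple soft scatterings must be resummed already at leading order (LO)~\cite{ABB,BB}. For $M\gg T$, thermal effects are power corrections~\cite{SLS,LS,BBEV}, which can be organised by an operator product expansion (OPE)~\cite{CHope}.

In the relativistic regime $M\sim T$, neither simplification applies. Garbrecht, Glowna and Herranen~\cite{GGH} showed that the soft, collinear and Bose divergences cancel at next-to-leading order (NLO), by combining the real and virtual terms of each two-loop graph. Laine~\cite{Laine1,Laine2} evaluated the full NLO rate. Later work has joined this result to the ultrarelativistic one~\cite{GhL,GL} and generalised the two-loop master integrals~\cite{Jackson}.

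The remaining relative error is ${\cal O}(g^3)$, see Section~7 of Ref.~\cite{GhL} and also Ref.~\cite{CHope}. It is due to momenta of order $gT$ and is parametrically larger than an ordinary three-loop term. To our knowledge, this correction has been calculated only at the first order in $T^2/M^2$, by Laine and Schr\"oder~\cite{LS}, where it is proportional to the Higgs self-coupling. Nor are we aware of a proof that the cancellations of Ref.~\cite{GGH} persist at higher orders. Related results concern scalar models at low orders~\cite{GLP}, soft photons in thermal Abelian theories~\cite{SIC} and cross sections at zero temperature~\cite{LU}.

In this paper, we address both questions. We show that at any loop order, the infrared (IR) sensitivity of the rate is due to the static bosonic modes alone. We use this to calculate the next two terms of the weak-coupling expansion for general $M/T$ and general momentum, which reduces the relative error to ${\cal O}(g^4)$.

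Several of our tools are borrowed. The static modes are treated by dimensional reduction~\cite{BN,KLRS}, with masses resummed for these modes only~\cite{AE}. The structure of Matsubara sums that we use is classical~\cite{Gaudin}. The rotation of the temperature is a diagrammatic version of complex scaling~\cite{AC}, which has been applied to thermal systems in Ref.~\cite{BFS}. That soft corrections to real-time quantities can be Euclidean was found by Caron-Huot for observables on the light cone~\cite{CHjet,CHsusy}. The step added here is a uniform bound that carries Euclidean power counting over to time-like momenta of order $T$.

Section~\ref{sec:summary} fixes the notation and summarises the argument, and Section~\ref{sec:results} contains the result for the rate. The statements about all orders are derived in Section~\ref{sec:allorders} and the new corrections in Section~\ref{sec:static}. We conclude in Section~\ref{sec:conclusions}. The Appendix checks our coefficients against the published two-loop correlator.

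\section{Summary of the Method and of the Infrared Structure}
\label{sec:summary}

\subsection{Spectral Self-Energy and Relaxation Rate}

The neutrino couples with strength $Y$ to the gauge singlet $J=\phi^\dagger\ell$. Here $\ell$ is the lepton doublet and $\phi$ is the conjugate Higgs doublet, with potential $\lambda(\phi^\dagger\phi)^2$. Both doublets have the covariant derivative $\partial_\mu-\ii t^AA^A_\mu$, where the generators include the couplings,
\begin{align}
t^At^A=G=\tfrac34g_2^2+\tfrac14g_1^2\,.
\end{align}
We work at order $Y^2$, in the symmetric phase and at vanishing chemical potentials. The vacuum Higgs mass and all Standard Model Yukawa couplings except for the top coupling $h_t$ are neglected. The gauge couplings, $h_t$ and $\sqrt\lambda$ count as ${\cal O}(g)$. The static Higgs field and the static temporal gauge fields have the screening masses~\cite{KLRS,GhL}
\begin{align}
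\label{masses}
m_\phi^2=\frac{T^2}{16}\left(g_1^2+3g_2^2+4h_t^2+8\lambda\right),\qquad
m_{{\rm D}i}^2=\frac{11}{6}g_i^2T^2\quad(i=1,2)\,.
\end{align}

Let $p$ be the neutrino momentum and $u$ the four-velocity of the plasma. In the plasma frame, the neutrino has energy $\tilde p^0$ and momentum of modulus $\tilde p$. The spectral self-energy $\slashed\Sigma^{\cal A}_N=\gamma_\mu\Sigma_N^{{\cal A}\mu}$, normalised as in Ref.~\cite{GGH}, is determined by the two functions
\begin{align}
R=\frac{2p\cdot\Sigma^{\cal A}_N}{Y^2}\,,\qquad U=\frac{u\cdot\Sigma^{\cal A}_N}{Y^2}\,.
\end{align}
The relaxation rate is
\begin{align}
\Gamma=\frac{{\rm tr}[\slashed p\slashed\Sigma^{\cal A}_N]}{2\tilde p^0}=\frac{Y^2R}{\tilde p^0}\,,
\end{align}
and the production rate per state is $f_{\rm F}(\tilde p^0)\Gamma$. We denote the Bose and Fermi distributions by $f_{\rm B}$ and $f_{\rm F}$.

Following Ref.~\cite{GGH}, we use the rest frame of the neutrino, where $p=(z,\mathbf 0)$ and $u=\gamma(1,\mathbf w)$ with $w=|\mathbf w|<1$. The mass shell is at $z=M$. The equilibrium state is then $\exp[-b(H-\mathbf w\cdot\hat{\mathbf P})]$, with $b=\gamma/T$ and the momentum operator $\hat{\mathbf P}$. In the imaginary-time formalism for this state, a line of momentum $\mathbf k$ carries
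\begin{align}
\label{matsubara}
k^0=\ii\omega+\mathbf w\cdot\mathbf k\,,\qquad \omega=\pi n/b\,,
\end{align}
with $n$ even for bosons and odd for fermions. Equivalently, $u\cdot k=\ii\pi nT$. The modes with $n=0$ are called static. For these, $-k^2=\mathbf k^2-(\mathbf w\cdot\mathbf k)^2=\tilde{\mathbf k}^2$ and $b^{-1}d^3k=T\,d^3\tilde k$, where $\tilde{\mathbf k}$ is the momentum in the plasma frame.

Capital letters denote Euclidean four-vectors, such that $K^2=-k^2$. Suppressing chiral projectors, we write the Matsubara correlator as $\langle J\bar J\rangle=-\ii\slashed V(P)$. After continuation in $z$ and conversion to Minkowski components,
\begin{align}
\Sigma_N^{{\cal A}\mu}=Y^2\,\Cut V^\mu\,,\qquad
\Cut V=\frac{V(M+\ii0)-V(M-\ii0)}{2\ii}\,.
\end{align}

\subsection{Summary of the Cancellation of IR Divergences}
\label{sec:statements}

We never separate a graph into real and virtual processes. The argument establishes the following three points, for any $M>0$ and any $\tilde p$.

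\begin{itemize}
\item[(A)] \emph{Finiteness at any loop order:} Give a mass to the static bosonic modes and leave all other modes massless. At fixed ultraviolet (UV) cutoff, each graph for $V$ then has finite boundary values at $z=M\pm\ii0$, which are analytic in $M$. They are given by the absolutely convergent integral~(\ref{rotated}) and its counterpart for the lower half plane. No collinear regulator and no cancellation between graphs is needed (Sections~\ref{sec:sums}--\ref{sec:rotation}).

\item[(B)] \emph{Locality of the static contributions:} On the mass shell, the hard part of each graph is a smooth function of the momenta of the soft static lines. Dimensional reduction therefore applies to the rate and gives
\begin{align}
\label{factorisation}
\Cut V=\sum_{\cal O}\left(\Cut C_{\cal O}\right)\langle{\cal O}\rangle\,.
\end{align}
The $\cal O$ are local gauge-invariant operators of the three-dimensional theory of static modes, including the unit operator. The $C_{\cal O}$ are the continued Euclidean matching coefficients. In contrast to those of the OPE, they retain the full dependence on $M/T$ (Section~\ref{sec:factorisation}).

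\item[(C)] \emph{Divergence at three loops:} If the masses~(\ref{masses}) are not resummed and the static modes have a regulator mass $\delta$, the two-loop rate is finite for $\delta\to0$, in agreement with Ref.~\cite{GGH}. For generic $M$ and $\tilde p$, the three-loop rate diverges as $1/\delta$ (Section~\ref{sec:threeloop}).
\end{itemize}

Point~(A) and the smoothness in~(B) are proved directly from the Feynman rules. Beyond these, we rely on two standard results for Euclidean correlators: UV renormalisation by local counterterms, and the power counting of dimensional reduction, which we state in Section~\ref{sec:factorisation}. All statements are meant order by order in perturbation theory.

\section{Neutrino Production Rate beyond NLO}
\label{sec:results}

We define
\begin{align}
E_\pm=\frac{\tilde p^0\pm\tilde p}{2}\,,\qquad
F(E)=1+f_{\rm B}(E)-f_{\rm F}(\tilde p^0-E)\,,
\end{align}
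the endpoint values $F_\pm=F(E_\pm)$ and $F'_\pm=F'(E_\pm)$, and
\begin{align}
{\cal L}=\int_{E_-}^{E_+}dE\,F(E)=T\log\frac{\sinh(E_+/T)}{\sinh(E_-/T)}\,.
\end{align}
For $g\to0$ at fixed $M/T$ and $\tilde p/T$, with the renormalisation scale of order $T$, our result is
\begin{align}
\label{result}
R=\frac{M^2{\cal L}}{8\pi\tilde p}+R^{\rm NLO}
+R_\phi\,\langle\phi^\dagger\phi\rangle+R_a\,\langle a^2\rangle+{\cal O}(g^4T^2)\,.
\end{align}
The first term is $R^{\rm LO}$, and $R^{\rm NLO}$ is the known unresummed two-loop term, {\it i.e.}\ the ${\cal O}(g^2)$ part of Eq.~(3.2) of Ref.~\cite{Laine2}. The new coefficients are
\begin{subequations}
\label{coefficients}
\begin{align}
\label{Rphi}
R_\phi&=-\frac{1}{16\pi\tilde p}\Big[(6\lambda+G)(E_+F_--E_-F_+)+(6\lambda-G){\cal L}\Big]\,,\\
\label{Ra}
R_a&=-\frac{M^2}{16\pi\tilde p}\left(F'_+-F'_-\right).
\end{align}
\end{subequations}
They multiply the expectation values of the static operators $\phi^\dagger\phi$ and $a^2=\frac12{\rm tr}(t^AA_0^A)^2$, where $A_0$ is the Euclidean gauge field along $u$:
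\begin{subequations}
\label{condensates}
\begin{align}
\langle\phi^\dagger\phi\rangle&=-\frac{m_\phi T}{2\pi}+\frac{GT^2}{4\pi^2}\log\frac1g+{\cal O}(g^2T^2)\,,\\
\langle a^2\rangle&=-\frac{T}{16\pi}\left(g_1^2m_{\rm D1}+3g_2^2m_{\rm D2}\right)+\frac{3g_2^4T^2}{16\pi^2}\log\frac1g+{\cal O}(g^4T^2)\,.
\end{align}
\end{subequations}
In particular, the complete ${\cal O}(g^3)$ correction to the relaxation rate is $Y^2R^{(3)}/\tilde p^0$, with
\begin{align}
\label{R3}
R^{(3)}={}&\frac{m_\phi T}{32\pi^2\tilde p}\Big[(6\lambda+G)(E_+F_--E_-F_+)+(6\lambda-G){\cal L}\Big]
\notag\\
&+\frac{M^2T}{256\pi^2\tilde p}\left(g_1^2m_{\rm D1}+3g_2^2m_{\rm D2}\right)\left(F'_+-F'_-\right).
\end{align}
This term is linear in the screening masses. It is therefore missed when thermal masses are inserted into the $1\leftrightarrow2$ rate, which has an expansion in the squared masses. For a neutrino at rest,
\begin{align}
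\label{atrest}
\frac{R^{(3)}}{R^{\rm LO}}=\frac{m_\phi T}{4\pi M^2}\left[12\lambda-(6\lambda+G)\frac{MF'}{2F}\right]
+\frac{T\left(g_1^2m_{\rm D1}+3g_2^2m_{\rm D2}\right)}{32\pi}\frac{F''}{F}\,,
\end{align}
where $F$ and its derivatives are taken at $E=M/2$.

The second component of the self-energy is needed in order to resolve the helicities. To the same accuracy, its terms beyond NLO are $U_\phi\langle\phi^\dagger\phi\rangle+U_a\langle a^2\rangle$, with
\begin{subequations}
\begin{align}
\label{Uphi}
U_\phi&=-\frac{1}{16\pi\tilde pM^2}\left[(6\lambda+G)(E_+^2F_--E_-^2F_+)-2G\int_{E_-}^{E_+}dE\,EF(E)\right],\\
\label{Ua}
U_a&=-\frac{1}{16\pi\tilde p}\left[E_-F'_+-E_+F'_-+F_+-F_-\right].
\end{align}
\end{subequations}

\section{Soft and Collinear Divergences at Any Loop Order}
\label{sec:allorders}

\subsection{Frequency Sums}
\label{sec:sums}

Consider a single graph for $V$ in Feynman gauge. One-point subgraphs vanish by symmetry and are omitted. In the static propagator of each field $X$, ghosts included, we replace $\tilde{\mathbf k}^2\to\tilde{\mathbf k}^2+m_X^2$ with $m_X>0$. As a UV regulator, each line is multiplied by $\exp(-\mathbf k^2/\Lambda^2)$. We furthermore rescale all dimensionful parameters by a complex number,
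\begin{align}
\label{scaling}
(T,m_X,\Lambda)\to(sT,sm_X,s\Lambda)\,,\qquad|\arg s|<\pi/4\,.
\end{align}
Let $I(z,s)$ be the integrand of the spatial loop integrations, after all frequency sums have been performed. The spatial momenta are real. Initially, $I$ is defined at the frequencies
\begin{align}
z_j=\ii s(2j-1)\pi/b\,.
\end{align}

We first show that, for almost all spatial momenta, these values are those of a rational function
\begin{align}
\label{rational}
I(z,s)=\frac{{\cal N}(z,s)}{{\cal D}(z)}\,,\qquad{\cal D}(z)=\prod_c(z-\Delta_c)\,,\qquad\Delta_c\in\mathbb R\,,
\end{align}
where the degrees of $\cal N$ and $\cal D$ in $z$ are smaller than a number $r$ that depends only on the graph.

Take $s=1$ and transform the propagators to imaginary time $\tau$. On either side of $\tau=0$, each of them is a finite sum of terms $c\,\ee^{-\epsilon\tau}$. By Eq.~(\ref{matsubara}), the exponents are $\epsilon=\pm|\mathbf k|-\mathbf w\cdot\mathbf k$, and the modification of the static mode adds a term with $\epsilon=0$. All exponents are real. Derivative couplings preserve this form, up to terms $\delta(\tau)$ that only merge two internal vertices.

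Place $\bar J$ at $\tau=0$ and fix a time ordering of the $\nu$ vertices. They divide the thermal circle into intervals $t_1,\dots,t_\nu$, of which the first $\nu'$ lie between $\bar J$ and $J$. Each term in the product of propagators then leads to an integral
\begin{align}
&\int_0^\infty d^\nu t\;\delta\Big(b-\sum_it_i\Big)\exp\Big(-\sum_it_iX_i+z\sum_{i\leq\nu'}t_i\Big)
\notag\\
&\qquad=\oint\frac{dx}{2\pi\ii}\,\frac{\ee^{bx}}{\prod_{i\leq\nu'}(x+X_i-z)\prod_{i>\nu'}(x+X_i)}\,,
\end{align}
where the $X_i$ are real sums of exponents and the contour encloses all poles. For non-real $z$, the poles from the two products are disjoint. The residues from the second product are rational in $z$. Those from the first are rational functions times $\ee^{bz}$, which equals $-1$ at $z=z_j$. The only poles in $z$ are at the real points $X_i-X_{i'}$ with $i\leq\nu'<i'$, and their order is less than $\nu$. This includes the case of coincident $X_i$, which arises from self-energy insertions.

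Summing over the finitely many terms and orderings gives Eq.~(\ref{rational}). The parameter $s$ enters only through $b\to b/s$ and the coefficients $c$, and these are holomorphic in the sector~(\ref{scaling}). The frequency sums are holomorphic there as well, by the estimates below. Hence Eq.~(\ref{rational}) extends from real $s$ to the whole sector, with $\Delta_c$ independent of $s$.

\subsection{Bound in Terms of the Euclidean Integrand}
\label{sec:bound}

The polynomial $\cal N$ is determined by its values at $z_1,\dots,z_r$. Lagrange interpolation gives
\begin{align}
I(\zeta,s)=\sum_{j=1}^rI(z_j,s)\,\frac{{\cal D}(z_j)}{{\cal D}(\zeta)}\prod_{l\neq j}\frac{\zeta-z_l}{z_j-z_l}\,.
\end{align}
For ${\rm Im}\,\zeta>0$ and any real $\Delta$, the triangle inequality yields
\begin{align}
\left|\frac{z_j-\Delta}{\zeta-\Delta}\right|\leq1+\frac{|z_j-\zeta|}{{\rm Im}\,\zeta}\,.
\end{align}
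Therefore,
\begin{align}
\label{bound}
|I(\zeta,s)|\leq\sum_{j=1}^rc_j\,|I(z_j,s)|\,,\qquad
c_j=\left(1+\frac{|z_j-\zeta|}{{\rm Im}\,\zeta}\right)^{r}\prod_{l\neq j}\left|\frac{\zeta-z_l}{z_j-z_l}\right|.
\end{align}
The constants $c_j$ do not depend on the loop momenta, the masses or the cutoff.

On the right-hand side, we can return to the original frequency sums. Let $s=\ee^{\ii\theta}$, since the modulus of $s$ only redefines the parameters. A non-static denominator factorises as
\begin{align}
-k^2=\prod_\pm\left(|\mathbf k|\pm\mathbf w\cdot\mathbf k\pm\ii s\omega\right).
\end{align}
For real $x$ and $y$, we have $|x+\ii sy|^2\geq(1-|\sin\theta|)(x^2+y^2)$. For $x,y\geq0$, we have $|x+s^2y|\geq(x+y)\cos\theta$. It follows that
\begin{subequations}
\label{propbounds}
\begin{align}
|k^2|&\geq(1-|\sin\theta|)(1-w)^2\,(\omega^2+\mathbf k^2)\,,\\
|\tilde{\mathbf k}^2+s^2m_X^2|&\geq\cos\theta\,(\tilde{\mathbf k}^2+m_X^2)\,.
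\end{align}
\end{subequations}
Up to constants, each propagator is thus bounded by the ordinary Euclidean one. None of them is singular, because $|\omega|\geq\pi/b$ for non-static modes.

At fixed spatial momenta, an irreducible subgraph with $l$ loops has a degree of divergence of at most $2-3l<0$. The frequency sums thus converge absolutely by power counting~\cite{Weinberg}, and the cutoff makes the spatial integrals converge. By Eq.~(\ref{bound}), the integral
\begin{align}
\Phi(\zeta,s)=\int\prod_l\frac{d^3k_l}{(2\pi)^3}\,I(\zeta,s)
\end{align}
converges absolutely and locally uniformly for ${\rm Im}\,\zeta>0$ and $|\arg s|<\pi/4$. It is therefore holomorphic in both variables.

Equation~(\ref{bound}) also shows that $\Phi(z,1)$ grows at most polynomially for ${\rm Im}\,z\geq\pi/b$. By Carlson's theorem, it is the unique continuation of the Matsubara values with this property, which is the retarded function~\cite{BM}.

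\subsection{Rotation of the Temperature}
\label{sec:rotation}

The constants $c_j$ diverge as $\zeta$ approaches the real axis. The parameter $s$ allows us to avoid this limit. Since $V$ has mass dimension one, rescaling the loop momenta gives
\begin{align}
\label{homogeneity}
\Phi(z,1)=s^{-1}\Phi(sz,s)
\end{align}
for real $s>0$. For fixed $z$ in the open first quadrant, the right-hand side is holomorphic in $s$ on a neighbourhood of the sector $0\leq\arg s<\pi/4$. The identity therefore holds in that sector.

Now fix $s=\ee^{\ii\theta}$ with $0<\theta<\pi/4$. The right-hand side of Eq.~(\ref{homogeneity}) is holomorphic in $z$ for $-\theta<\arg z<\pi-\theta$. It continues the retarded function across the positive real axis, and the value of the graph on the mass shell is
\begin{align}
\label{rotated}
\Phi(M+\ii0,1)=\ee^{-\ii\theta}\int\prod_l\frac{d^3k_l}{(2\pi)^3}\,I\big(\ee^{\ii\theta}M,\ee^{\ii\theta}\big)\,.
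\end{align}
Here, the bound~(\ref{bound}) applies with ${\rm Im}\,\zeta=M\sin\theta$. The advanced function is treated in the same way, with $\theta<0$. This proves point~(A).

The poles $\Delta_c$ are the energies of the various cuts of the graph. Soft and collinear divergences of individual cuts occur when several poles coalesce and their residues become large. In Eq.~(\ref{rotated}), all poles stay at a distance of at least $M\sin\theta$ from the point of evaluation, and these residues never appear separately.

\subsection{Factorisation of the Static Modes}
\label{sec:factorisation}

It remains to find the behaviour for small $m_X$. We split each static propagator into a soft and a hard part,
\begin{align}
\frac1y=\frac{\ee^{-y/\kappa^2}}{y}+\int_0^{1/\kappa^2}d\alpha\,\ee^{-\alpha y}\,,\qquad y=\tilde{\mathbf k}^2+m_X^2\,.
\end{align}
The factorisation scale $\kappa$ is included in the rescaling~(\ref{scaling}). All non-static modes count as hard. Removing the soft lines from a graph leaves a number of connected hard components. The operators $J$ and $\bar J$ are joined by a fermion line and thus belong to the same component, which we call ${\cal H}$. It depends on $z$, on the $m_X^2$ and on the spatial momenta $\mathbf q_i$ of the soft lines attached to it. The other components are independent of $z$.

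For $\cal H$, the soft lines are $\tau$-independent insertions of real momenta, so its integrand is again of the form~(\ref{rational}). Differentiation with respect to $\mathbf q_i$ or $m_X^2$ may raise the order of the poles, but it leaves them real. The bound~(\ref{bound}) therefore holds, with a larger $r$, for every derivative of the integrand.\footnote{The derivatives are first taken away from the sets on which the spatial momentum of a line vanishes. These sets have codimension three, so the bounds imply that the integrand extends smoothly across them.}

On the right-hand side of that bound, there now appear only hard propagators and their derivatives. These remain bounded for $m_X\to0$. We conclude that at $\zeta=\ee^{\ii\theta}M$ and $s=\ee^{\ii\theta}$, the function $\cal H$ is smooth in the $\mathbf q_i$ and $m_X^2$, with each derivative bounded uniformly as $m_X\to0$. The graph~(\ref{rotated}) is thus a sum of three-dimensional Euclidean vacuum graphs with soft propagators and smooth vertices.

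This is the situation treated by dimensional reduction~\cite{BN,KLRS}, from which we take the following result. The expansion of such graphs for small masses is generated by the Taylor expansion of the vertices. Summed over graphs, the $z$-independent vertices form the action of a three-dimensional gauge theory, and $\cal H$ becomes a sum of local gauge-invariant operators. The scale $\kappa$ drops out. It may be replaced by dimensional regularisation, in which the operator coefficients are given by unresummed, massless graphs. When the masses~(\ref{masses}) are resummed, an operator with $n$ fields and $d$ derivatives has an expectation value of at most
\begin{align}
\label{counting}
\langle{\cal O}\rangle\sim g^{n/2+d}\,T^{n+d}\,,
\end{align}
and each further soft loop costs a factor of $g$, up to logarithms.

The only property of the vertices that this expansion uses is their smoothness, and by Eqs.~(\ref{propbounds}) the phase of the masses does not affect it. It therefore holds for Eq.~(\ref{rotated}) with the same order of the remainder as at a Matsubara frequency.

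The operator coefficients are obtained from $\cal H$ by linear operations that do not depend on $z$. They share its analyticity, its polynomial bound and its homogeneity. After rotating back to $s=1$, they are hence the unique continuations of the Euclidean coefficients. In particular, Ward identities that hold at all $z_j$ hold for all $z$. Finally, UV subtractions are polynomial in the external momenta of the subgraphs. They preserve the form~(\ref{rational}), such that Eq.~(\ref{bound}) also applies to the subtracted integrands, with constants independent of $\Lambda$. This gives point~(B).

\section{Contributions from the Static Modes}
\label{sec:static}

\subsection{Relevant Operators}

A hard component $\cal H$ with $h$ loops and $n$ soft legs is of order $g^{2h+n-2}$. By Eq.~(\ref{counting}), it contributes to $V$ at the order
\begin{align}
g^{\,2h-2+3n/2+d}
\end{align}
or higher. We distinguish the following cases:
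\begin{itemize}
\item For $h=0$, the Taylor coefficients are rational in $z$, with poles only at $z=0$. They have no cut at $z=M$, whatever the operator.
\item For $n=0$, we obtain the LO rate ($h=1$), the NLO rate ($h=2$) and a three-loop term of order $g^4$. Being purely hard, the last one contains no logarithm of $g$.
\item For $n=1$, the only operator that is not a total derivative is the temporal hypercharge field. It is odd under $CP$, and its expectation value vanishes.
\item For $h=1$, $n=2$ and $d=0$, the order is $g^3$. The operators are $\phi^\dagger\phi$ and the squares of the temporal Electroweak fields. Their two-loop expectation values contribute at the order $g^4\log g$.
\item For $h=1$, $n=2$ and $d=1$, the order is $g^4$. The leading expectation values are one-loop integrals in three dimensions and contain no logarithm. All remaining cases are of higher order.
\end{itemize}
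We therefore need the one-loop correlator in constant backgrounds, to second order in the fields.

The cuts follow from a single formula. Let $K$ be bosonic and $L=P-K$. For $m<M$ and a polynomial $\chi$,
\begin{align}
\label{cut}
\Cut\sumint_K\frac{\chi(u\cdot k,p\cdot k)}{(K^2+m^2)L^2}
=\frac{1}{16\pi\tilde p}\int\limits_{E_-+m^2/(4E_-)}^{E_++m^2/(4E_+)}dE\,F(E)\,\chi\Big(E,\frac{M^2+m^2}{2}\Big)\,.
\end{align}
This is the two-body phase space with its statistical weight. In the neutrino frame, $k^0=(M^2+m^2)/(2M)$ and $|\mathbf k|=(M^2-m^2)/(2M)$, and we have traded the polar angle for $E=u\cdot k$. The LO correlator is
\begin{align}
\label{VLO}
V_\mu^{\rm LO}=2\,\sumint_K\frac{L_\mu}{K^2L^2}\,,
\end{align}
such that
\begin{align}
\label{RULO}
R^{\rm LO}=\frac{M^2}{8\pi\tilde p}\int_{E_-}^{E_+}dE\,F\,,\qquad
U^{\rm LO}=\frac{1}{8\pi\tilde p}\int_{E_-}^{E_+}dE\,(\tilde p^0-E)F\,.
\end{align}

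\subsection{Static Gauge Fields}

Consider a constant background $t^AA^A_0$, with eigenvalues $a_1$ and $a_2$ on the doublets. In its eigenbasis, the loop~(\ref{VLO}) is a sum of two terms. In each of them, the frequencies are shifted as
\begin{align}
u\cdot k\to u\cdot k+\ii a_i\,,\qquad u\cdot l\to u\cdot l-\ii a_i\,,
\end{align}
while $k+l=p$ is unchanged. This is an imaginary chemical potential, as is familiar from dilepton production in a Polyakov-loop background~\cite{HLPS}. A constant spatial field can instead be removed by a shift of the loop momentum and has no effect.

In Eqs.~(\ref{RULO}), we thus only have to replace
\begin{align}
F(E)\to\frac12\sum_{i=1,2}F(E-\ii a_i)=F-\frac{\ii}{2}(a_1+a_2)F'-\frac12a^2F''+\dots\,,
\end{align}
where $a^2=(a_1^2+a_2^2)/2$ is the operator defined in Section~\ref{sec:results}. The linear term is the hypercharge field and averages to zero. Integrating the quadratic term over $E$ gives Eqs.~(\ref{Ra}) and~(\ref{Ua}).

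\subsection{Static Higgs Field}

We set $\phi=v+\eta$ with a constant doublet $v$, such that $J=v^\dagger\ell+\eta^\dagger\ell$. As a check, we keep a general covariant gauge,
\begin{align}
D_{\mu\nu}(K)=\frac{\delta_{\mu\nu}}{K^2}-(1-\xi)\frac{K_\mu K_\nu}{K^4}\,.
\end{align}
The lepton propagator is $-\ii/\slashed L$, and its gauge vertex is $\ii t^A\gamma_\mu$. The background adds to the Euclidean Lagrangian the terms
\begin{align}
\label{background}
2\lambda\,\eta^\dagger\left(|v|^2+vv^\dagger\right)\eta+A^A_\mu\partial_\mu\sigma^A\,,\qquad
\sigma^A=\ii\left(v^\dagger t^A\eta-\eta^\dagger t^Av\right).
\end{align}
At one loop and order $|v|^2$, the other $v$-dependent vertices and the top quark only enter through tadpoles. These multiply the tree graph by a constant and have no cut. We write $\simeq$ for equality up to terms without a cut. There remain three contributions.

\begin{itemize}
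\item \emph{Both currents contain $\eta$.} The propagator of $\eta$ receives a mass insertion. The first term in Eq.~(\ref{background}) has the doublet trace $6\lambda|v|^2$. Since $K_\mu D_{\mu\nu}K_\nu=\xi$, two mixing vertices generate the term $-\frac\xi2\sigma^A\sigma^A$, whose $\eta^\dagger\eta$ part has the trace $-\xi G|v|^2$. Hence
\begin{align}
\delta\slashed V_1=-(6\lambda-\xi G)|v|^2\,\sumint_K\frac{1}{K^4}\frac{1}{\slashed L}\,.
\end{align}

\item \emph{One current contains $v$.} The field $\eta$ mixes into a gauge boson, which attaches to the lepton. The mixed propagator is $\langle\eta^\dagger A^A_\mu\rangle=-\xi v^\dagger t^AK_\mu/K^4$. Adding the mirror graph and using $\slashed K=\slashed P-\slashed L$, we find
\begin{align}
\delta\slashed V_2&=-\xi G|v|^2\,\sumint_K\frac1{K^4}\left(\frac1{\slashed L}\slashed K\frac1{\slashed P}+\frac1{\slashed P}\slashed K\frac1{\slashed L}\right)
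\simeq-2\xi G|v|^2\,\sumint_K\frac{1}{K^4}\frac{1}{\slashed L}\,.
\end{align}

\item \emph{Both currents contain $v$.} A lepton of momentum $P$ receives its self-energy,
\begin{align}
\delta\slashed V_3&=G|v|^2\,\sumint_KD_{\mu\nu}(K)\frac1{\slashed P}\gamma_\mu\frac1{\slashed L}\gamma_\nu\frac1{\slashed P}
\notag\\
&\simeq-G|v|^2\,\sumint_K\left[\frac{2\slashed K}{P^2K^2L^2}+\frac{1-\xi}{K^4}\frac1{\slashed L}\right].
\end{align}
For the first term, we have used $\gamma_\mu\slashed L\gamma_\mu=-2\slashed L$ and $\slashed P\slashed L\slashed P=P^2\slashed K+(L^2-K^2)\slashed P$. For the second, we have again used $\slashed K=\slashed P-\slashed L$. Terms in which a loop propagator cancels have no cut.
\end{itemize}

The gauge parameter drops out of the sum, and we obtain
\begin{align}
\label{Cphi}
\delta V_\mu\simeq-|v|^2\,\sumint_K\left[(6\lambda+G)\frac{L_\mu}{K^4L^2}+\frac{2G}{P^2}\frac{K_\mu}{K^2L^2}\right].
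\end{align}
The cuts of these terms are finite, which justifies the four-dimensional Dirac algebra.

We write $1/K^4$ as $-\partial_{m^2}(K^2+m^2)^{-1}$ for $m\to0$. This differs from dimensional regularisation by a static term proportional to $TP_\mu/(mP^2)$, which has no cut. With Eq.~(\ref{cut}), $2p\cdot l=M^2-m^2$, $P^2=-M^2$ and $M^2=4E_+E_-$, the coefficients of $|v|^2$ become
\begin{subequations}
\begin{align}
16\pi\tilde p\,R_\phi&=(6\lambda+G)\left(E_-F_+-E_+F_--{\cal L}\right)+2G{\cal L}\,,\\
16\pi\tilde p\,U_\phi&=(6\lambda+G)\left(\frac{E_-F_+}{4E_+}-\frac{E_+F_-}{4E_-}\right)+\frac{2G}{M^2}\int_{E_-}^{E_+}dE\,EF\,.
\end{align}
\end{subequations}
These are Eqs.~(\ref{Rphi}) and~(\ref{Uphi}).

\subsection{Expectation Values}

In the three-dimensional theory, the Higgs field and the temporal gauge fields are scalars. Let $\varphi$ be one real component, with mass $m$ and Casimir invariant $\cal C$, including the couplings. We have ${\cal C}=G$ for the Higgs field, ${\cal C}=2g_2^2$ for the ${\rm SU}(2)$ field and ${\cal C}=0$ for the hypercharge field. At one loop, in dimensional regularisation,
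\begin{align}
\label{oneloopvev}
\langle\varphi^2\rangle=T\int\frac{d^3q}{(2\pi)^3}\frac1{\mathbf q^2+m^2}=-\frac{mT}{4\pi}\,.
\end{align}

At two loops, the quartic vertices give products of one-loop integrals, which have no logarithms. The only logarithm comes from the exchange of a spatial gauge boson, and that graph is finite without a magnetic mass~\cite{BNqcd}. For $|\mathbf q|\gg m$, the corresponding self-energy is
\begin{align}
-{\cal C}T\int\frac{d^3l}{(2\pi)^3}\frac{(2\mathbf q-\mathbf l)^2}{\mathbf l^2(\mathbf q-\mathbf l)^2}
=-{\cal C}T\,\frac{2\mathbf q^2}{8|\mathbf q|}\,.
\end{align}
It adds ${\cal C}T/(4|\mathbf q|^3)$ to the propagator. Integrating between $m\sim gT$ and a factorisation scale of order $T$, we find
\begin{align}
\langle\varphi^2\rangle=-\frac{mT}{4\pi}+\frac{{\cal C}T^2}{8\pi^2}\log\frac1g+{\cal O}(g^2T^2)\,.
\end{align}
Now $\phi^\dagger\phi$ is half the sum of four such squares, while $a^2$ contains three with the weight $g_2^2/4$ and one with the weight $g_1^2/4$. This gives Eqs.~(\ref{condensates}), in agreement with the known two-loop expressions~\cite{BNqcd,LS}. The derivation of Eq.~(\ref{result}) is thereby complete.

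\subsection{Divergence of the Unresummed Three-Loop Rate}
\label{sec:threeloop}

In the unresummed expansion, all static modes have the regulator mass $\delta$, and the hard self-energies~(\ref{masses}) are treated as vertices. Operators with $h=0$ still have no cut. For the others, the soft interactions enter through the ratios $m_X^2/\delta^2$ and $g^2T/\delta$. Through three loops, the most singular terms are thus found by replacing the mass in Eq.~(\ref{oneloopvev}) with
\begin{align}
\sqrt{\delta^2+m_X^2}=\delta+\frac{m_X^2}{2\delta}+\dots\,.
\end{align}
The first term belongs to the two-loop rate and vanishes with $\delta$. The second gives
\begin{align}
R^{\rm 3\,loops}=\frac{1}{2\delta}\,R^{(3)}\Big|_{m_X\to m_X^2}+{\cal O}(\log\delta)\,.
\end{align}

The coefficient of $1/\delta$ is analytic in $M$ and $\tilde p$. To see that it does not vanish identically, take $M\ll T$ in Eq.~(\ref{atrest}), where $F(E)\approx T/E$:
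\begin{align}
\frac{R^{(3)}}{R^{\rm LO}}\approx\frac{T}{4\pi M^2}\left[(18\lambda+G)m_\phi+g_1^2m_{\rm D1}+3g_2^2m_{\rm D2}\right].
\end{align}
All terms are positive for $\lambda\geq0$. This proves point~(C), which holds even when only the gauge interactions are kept.

\subsection{Comparison with Known Limits}

\begin{itemize}
\item For $E_-\gg T$, we have $F=1$ up to exponentially small terms. Then $R_a$ vanishes and $G$ cancels from $R_\phi=-3\lambda/(4\pi)$. This leaves $R^{(3)}/R^{\rm LO}=3\lambda m_\phi T/(\pi M^2)$. It agrees with Ref.~\cite{LS}, where the ${\cal O}(g^3)$ term changes the relative correction $-\lambda T^2/M^2$ into $-\lambda T(T-3m_\phi/\pi)/M^2$.

\item Multiplying the part of $R_\phi$ that is proportional to $\lambda$ by the hard value $\langle\phi^\dagger\phi\rangle=T^2/6$ must give the NLO correction from the self-coupling. At rest, we obtain $-\lambda T^2(F-MF'/4)/(8\pi)$, which is Eq.~(5.16) of Ref.~\cite{LS}.

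\item For $E_-\ll T\sim E_+$, the leading terms of Eqs.~(\ref{coefficients}) are proportional to $E_+T/E_-$. They have the same effect as a shift of the squared Higgs mass in the LO rate by $(3\lambda+G/2)\langle\phi^\dagger\phi\rangle+2\langle a^2\rangle$. At order $g^3$, the last term is $-Tm_{{\rm D}i}/(2\pi)$ times the Casimir invariant, summed over the gauge groups. This coincides with the correction from soft gauge fields to the asymptotic mass found in Ref.~\cite{CHsusy}.
\end{itemize}
The gauge contributions are checked for general $M/T$ in the Appendix.

\section{Discussion and Conclusions}
\label{sec:conclusions}

We have shown that the cancellation of soft and collinear divergences, found at two loops in Ref.~\cite{GGH}, holds at every loop order and for each graph separately, once the static bosonic modes are regulated. The divergences due to these modes do not cancel. They first affect the rate at three loops, and their screening produces the ${\cal O}(g^3)$ term~(\ref{R3}). Together with the NLO rate of Ref.~\cite{Laine2}, Eq.~(\ref{result}) determines the production rate in the relativistic regime up to a relative error of ${\cal O}(g^4)$. The terms proportional to $G$ and to the Debye masses are exponentially small for $E_-\gg T$, so they cannot be inferred from the non-relativistic expansion.

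The expansion is not uniform near the light cone. Our bounds deteriorate for $M\to0$ or $w\to1$, and the result applies for $E_-\gg gT$. For thermal momenta, this means $M\gg g^{1/2}T$, which is also the range of the unresummed NLO rate~\cite{Laine2,GhL}. We have not calculated the non-logarithmic term of order $g^4$. It requires the hard three-loop graphs, and for realistic couplings it may be as large as the logarithmic one.

Equation~(\ref{rotated}) may be of use for that calculation, since it needs no subtraction of collinear singularities. Moreover, Section~\ref{sec:allorders} makes little use of the particular form of $J$. It would therefore be natural to apply the method to other rates at time-like momentum, such as dilepton production in the quark-gluon plasma or the production of Dark Matter through inverse decays.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
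\section*{Appendix}

The coefficients of the static operators are also contained in the two-loop Euclidean correlator, as the factors that multiply $T\int d^3q/[(2\pi)^3\mathbf q^2]$ when one bosonic line becomes soft. This provides an independent check. We consider $\Pi=-2P\cdot V$, whose cut is $R$, and define
\begin{align}
B_{ij}=\sumint_K\frac{1}{(K^2)^i(L^2)^j}\,.
\end{align}

The Feynman-gauge graphs in Eqs.~(6.3)--(6.6) of Ref.~\cite{LS} add up, in four dimensions, to
\begin{align}
\label{LSsum}
2G\left[-{\cal I}_{\rm b}+3{\cal I}_{\rm d}+2\widehat{\cal I}_{\rm d}+2{\cal I}_{\rm g}-4{\cal I}_{\rm h}-4\widehat{\cal I}_{\rm h}+2\widehat{\cal I}_{\rm h'}+2{\cal I}_{\rm j}\right].
\end{align}
We have left out the master integrals whose soft limits have no cut. The others are sum-integrals over $K$ and $Q$, where $Q$ is bosonic and $K$ is bosonic unless there is a hat. Letting each bosonic line in turn become soft and keeping the terms with a cut, we obtain:
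\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Master & Summand & Sum of soft limits\\\hline
${\cal I}_{\rm b}$ & $1/[Q^2K^2L^2]$ & $B_{11}$\\
${\cal I}_{\rm d}$ & $P^2/[Q^2K^4L^2]$ & $P^2B_{21}$\\
$\widehat{\cal I}_{\rm d}$ & $P^2/[Q^2K^4L^2]$ & $P^2B_{12}$\\
${\cal I}_{\rm g}$ & $P^2/[Q^2(Q-P)^2K^2L^2]$ & $2B_{11}$\\
${\cal I}_{\rm h}$ & $P^2/[Q^2(Q-K)^2K^2L^2]$ & $2P^2B_{21}$\\
$\widehat{\cal I}_{\rm h}$ & $P^2/[Q^2(Q-K)^2K^2L^2]$ & $P^2B_{12}+B_{11}$\\
$\widehat{\cal I}_{\rm h'}$ & $2P\cdot Q/[Q^2(Q-K)^2K^2L^2]$ & $B_{11}$\\
${\cal I}_{\rm j}$ & $P^4/[Q^2(Q-P)^2(Q-K)^2K^2L^2]$ & $P^4B_{22}+2P^2B_{21}$
\end{tabular}
\end{center}
The soft limit of Eq.~(\ref{LSsum}) is therefore
\begin{align}
\label{LSsoft}
2G\left[B_{11}-P^2B_{21}-2P^2B_{12}+2P^4B_{22}\right].
\end{align}

In our calculation, the same quantity follows by setting $|v|^2\to2$ and $a^2\to G$. Since $2P\cdot L=P^2+L^2-K^2$, the gauge part of Eq.~(\ref{Cphi}) contributes
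\begin{align}
\label{checkphi}
2G\left[B_{11}+P^2B_{21}\right].
\end{align}
The temporal gauge field contributes $G/2$ times the second derivative of the summand of $\Pi^{\rm LO}\simeq-2P^2B_{11}$ with respect to the loop frequency. Spatial derivatives integrate to zero, so we may use the four-dimensional Laplacian instead. With $\partial_K^2(K^2L^2)^{-1}=-8K\cdot L/(K^4L^4)$, this gives
\begin{align}
\label{checka}
4G\left[P^4B_{22}-P^2B_{21}-P^2B_{12}\right].
\end{align}
The sum of Eqs.~(\ref{checkphi}) and~(\ref{checka}) equals Eq.~(\ref{LSsoft}).

\end{document}
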